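# Subgroup planar algebras generated by 2-boxes: Young subgroups, prime index and Paley graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ren proved that the planar algebra of $S_2\times S_3\subset S_5$ is generated by its 2-boxes, answering a question of Jones. We answer the same question for every Young subgroup of every symmetric group and for every subgroup of prime index. We also give a numerical sufficient condition valid for arbitrary finite groups. The proofs show that the following graphs have no quantum symmetry: all Paley graphs, all vertex-transitive graphs of prime order that are neither complete nor empty, and all Johnson graphs other than complete graphs and the octahedron. This answers questions of Banica–Bichon–Chenevier and of Schmidt. No computer calculation is used.

## 1. Introduction

Let a finite group $G$ act faithfully and transitively on a set $X$ of size $d\ge2$, with point stabilizer $H$. The planar algebra of the subgroup subfactor for $H\subset G$ is described by the invariant tensors
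$$P^G_m=\big((\mathbb C^X)^{\otimes m}\big)^G .$$
Let $Q^G\subseteq P^G$ be the planar subalgebra generated by the 2-boxes $P_2^G$.

Ren's universal skein theory [R1] generates $P^G$ from the GHZ tensor, which is part of the planar structure, together with a 4-box (the transposition) and a $d$-box (the molecule). Jones' question is whether 2-boxes suffice, that is, whether $Q^G=P^G$. As recalled in §2, this holds exactly when the $G$-orbits on $X\times X$ admit no further classical symmetries and no quantum symmetries.

### Previous results

To my knowledge, the best previous results are the following.

**Symmetric groups.** Ren gave a positive answer for $S_2\times S_3\subset S_5$ [R1], and then for $S_2\times S_{n-2}\subset S_n$, $n\ge5$ [R2]. Schmidt proved the absence of quantum symmetry for the Petersen graph [S1], for the Johnson and Kneser graphs $J(n,2)$ and $K(n,2)$ with $n\ge 5$, and for the odd graphs [S2]. He asked about $J(n,k)$ for $k\ge3$. The graph $J(6,3)$ is the only distance-regular graph on at most 20 vertices left undecided in [S2].

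Ciardo et al. [CHJKM] prove commutativity results for quantum polymorphisms of Kneser graphs and of complements of Johnson graphs with $n>2k$. Their setting is finite-dimensional, and it assumes that projections at adjacent vertices commute.

**Prime degree and Paley graphs.** Banica, Bichon and Chenevier [BBC] raised the problem of which vertex-transitive graphs of prime order $p$ have quantum symmetry. They excluded it when $p>6^{\varphi(k)}$, where $k$ is the order of the multiplier group. Chassaniol [C] treated $k\le8$.

In September 2026, Marashdeh [M] excluded it, for graphs that are neither complete nor empty, when $p>(k-1)(k-2)+2$, and by computer when $p\le250$. He records the general problem as open. In particular, Paley graphs had been settled only for order $9$ and for prime orders up to $241$.

### New results

**Theorem A (Young subgroups).** Let $n=\lambda_1+\dots+\lambda_r$ with $r\ge2$ and $1\le\lambda_1\le\dots\le\lambda_r$.

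1. The planar algebra of $S_{\lambda_1}\times\dots\times S_{\lambda_r}\subset S_n$ fails to be generated by its 2-boxes exactly when $n\ge4$ and $\lambda=(1,n-1)$ or $\lambda=(n/2,n/2)$.
2. For $\lambda=(k,k)$ with $k\ge3$, the 2-boxes generate $P^{S_n\times\mathbb Z_2}$, where $\mathbb Z_2$ acts on $k$-subsets by complementation.
3. The Johnson graph $J(n,k)$ has no quantum symmetry for $2\le k\le n-2$, $(n,k)\neq(4,2)$. The Kneser graph $K(n,k)$ has none for $n>2k\ge4$.

The theorem of [R1] is the case $\lambda=(2,3)$, and that of [R2] is the case $\lambda=(2,n-2)$.

**Theorem B (finite fields and prime index).**

1. Let $q$ be any prime power, let $E$ be any proper subgroup of $\mathbb F_q^\times$, and let $G=\mathbb F_q\rtimes E$ act on $\mathbb F_q$. Then $Q^G=P^{\bar G}$, where $\bar G$ consists of the maps $x\mapsto ex^\sigma+b$ with $e\in E$, $b\in\mathbb F_q$, and $\sigma$ a field automorphism acting trivially on $\mathbb F_q^\times/E$.
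2. No Paley graph, of prime or prime power order, has quantum symmetry.
3. A vertex-transitive graph of prime order $p\ge5$ has quantum symmetry if and only if it is complete or empty.
4. For any transitive group $G$ of prime degree $p\ge5$, the planar algebra $P^G$ is generated by its 2-boxes if and only if $G$ is not 2-transitive.

For distinct $a,b\in X$, define the *bisector*
$$\operatorname{Bis}(a,b)=\{y\in X: b\in G_y\,a\}.$$

**Theorem C (arbitrary groups).** Let $s$ be the largest size of an $H$-orbit on $X$, and let $\beta$ be the largest size of a bisector. If $s\beta<d$, then $P^G$ is generated by its 2-boxes. This inequality holds whenever every nonidentity element of $H$ has at least $|H|^3$ conjugates in $G$.

All three theorems come from one criterion, proved in §3. Only the graphs $J(2k,k)$ need a separate argument, given in §7.

## 2. Planar generation and quantum symmetry

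Identify $P_2^G$ with the $*$-algebra $\mathcal B=\operatorname{End}_G(\mathbb C^X)$. It is spanned by the indicator matrices of the $G$-orbits on $X\times X$. The *2-closure* $\bar G$ is the group of all permutations of $X$ preserving each of these orbits.

Let $\mathcal A$ be the universal unital C\*-algebra generated by projections $u_{xy}$, $x,y\in X$, subject to
$$\sum_y u_{xy}=1=\sum_y u_{yx},\qquad Au=uA\quad(A\in\mathcal B).$$
Distinct entries in a row or column of $u$ are orthogonal. Call the action *rigid* if $\mathcal A$ is commutative. In that case $\mathcal A=C(\bar G)$.

We use the following theorem of Banica [B], which rests on Woronowicz's Tannaka–Krein duality: *$Q^G_m$ is the space of fixed vectors of $u^{\otimes m}$.* The transposition is such a fixed vector exactly when the entries of $u$ commute. Also, $P^{\bar G}=P^G$ forces $\bar G=G$, because the stabilizer of the molecule is $G$. Hence
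$$\text{rigid}\iff Q^G=P^{\bar G},\qquad\quad Q^G=P^G\iff\text{rigid and }\bar G=G. \tag{1}$$

If the adjacency matrix of a graph on $X$ generates $\mathcal B$ as a unital algebra, then $\mathcal A$ is the algebra of its quantum automorphism group. Rigidity then means that the graph *has no quantum symmetry*.

A 2-transitive action of degree $d\ge4$ is not rigid, because $\mathcal A$ is then Wang's noncommutative algebra $C(S_d^+)$ [W].

## 3. The bisector criterion

For $A\in\mathcal B$ and $a\in X$, let $A^{[a]}$ be the diagonal matrix with entries $(A_{ay})_{y\in X}$. The *Terwilliger algebra* $\mathcal T_a$ is the $*$-algebra generated by $\mathcal B$ and all the $A^{[a]}$. Note that
$$\operatorname{Bis}(a,b)=\{y: A_{ay}=A_{by}\text{ for all }A\in\mathcal B\}.$$
For $b\ne a$, define the $\mathcal T_a$-module
$$N(a,b)=\{f\in\mathbb C^X:\ \operatorname{supp}(Tf)\subseteq\operatorname{Bis}(a,b)\text{ for all }T\in\mathcal T_a\}.$$

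**Theorem 3.1.** Fix $a\in X$. Suppose that the functions orthogonal to every $N(a,b)$, $b\ne a$, separate the points of $X$. Then the action is rigid.

Proving commutativity by killing the products $u_{xa}u_{yc}u_{xb}$ is Schmidt's strategy [S1, S2]. Here we treat all of these products together, as one matrix that intertwines Terwilliger algebras.

*Proof.* By transitivity, the hypothesis holds for every $a$. For $A\in\mathcal B$ we have
$$\sum_z A_{xz}u_{zc}=\sum_z u_{xz}A_{zc}.$$
Multiply this on the left by $u_{xa}$ and on the right by $u_{yc}$. Separately, multiply it on the left by $u_{yc}$ and on the right by $u_{xb}$. We obtain
$$A_{xy}\,u_{xa}u_{yc}=A_{ac}\,u_{xa}u_{yc},\qquad A_{xy}\,u_{yc}u_{xb}=A_{bc}\,u_{yc}u_{xb}. \tag{2}$$

Fix $x$ and $a\ne b$. Define a matrix $\Omega$ over $\mathcal A$ by
$$\Omega_{yc}=u_{xa}u_{yc}u_{xb}.$$
By (2), $(A_{ac}-A_{bc})\Omega_{yc}=0$ for all $A\in\mathcal B$. So the columns of $\Omega$ indexed outside $\operatorname{Bis}(a,b)$ vanish.

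The relation $Au=uA$ and (2) also give
$$\Omega A=A\Omega,\qquad \Omega A^{[a]}=A^{[x]}\Omega .$$
Thus for every $T\in\mathcal T_a$ there is a scalar matrix $T'$ with $\Omega T=T'\Omega$. So the columns of $\Omega T$ outside $\operatorname{Bis}(a,b)$ vanish too.

Apply any linear functional on $\mathcal A$ entrywise to a row of $\Omega$, obtaining a row vector $r$. Then $rT$ is supported in $\operatorname{Bis}(a,b)$ for all $T\in\mathcal T_a$. Since $\mathcal T_a$ is closed under adjoints, $r^*\in N(a,b)$. It follows that $\Omega f=0$ whenever $f\perp N(a,b)$.

Now fix $y$ and put $e=u_{xa}$. The map
$$\pi_y(f)=\sum_c f(c)\,u_{yc}$$
is a unital homomorphism from $\mathbb C^X$, with pointwise multiplication, to $\mathcal A$. If $f$ is orthogonal to every $N(a,b)$, we have shown that $e\,\pi_y(f)\,u_{xb}=0$ for all $b\ne a$. Summing over $b$ gives
$$e\,\pi_y(f)=e\,\pi_y(f)\,e. \tag{3}$$
The functions satisfying (3) form a unital subalgebra of $\mathbb C^X$. This subalgebra separates points, so it is all of $\mathbb C^X$.

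Taking $f=\delta_c$ gives $u_{xa}u_{yc}=u_{xa}u_{yc}u_{xa}$. The right side is self-adjoint, so $u_{xa}$ and $u_{yc}$ commute. ∎

**Corollary 3.2.** Let $W$ be the range of an orthogonal projection in $\mathcal T_a$. Suppose that

- (i) $\mathcal T_aW$ separates the points of $X$;
- (ii) for each $b\neq a$, no nonzero function in $W$ is supported in $\operatorname{Bis}(a,b)$.

Then the action is rigid.

*Proof.* The projection maps $N(a,b)$ to functions in $W$ supported in $\operatorname{Bis}(a,b)$. By (ii) these are zero, so $W\perp N(a,b)$. Since $N(a,b)$ is invariant under the $*$-algebra $\mathcal T_a$, also $\mathcal T_aW\perp N(a,b)$. Apply Theorem 3.1. ∎

## 4. Proof of Theorem B

### Part 1

Put $k=|E|$. Since $E$ is proper, $q-1\ge2k$. We apply Corollary 3.2 at $a=0$.

For $b\ne0$ we have
$$\operatorname{Bis}(0,b)=\{y\neq0: 1-b/y\in E\},\qquad\text{so}\qquad|\operatorname{Bis}(0,b)|=k-1. \tag{4}$$

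Choose a generator $\gamma$ of $\mathbb F_q^\times$ and a primitive complex $(q-1)$-th root of unity $\zeta$. Define $\omega(\gamma^i)=\zeta^i$ and $\omega(0)=0$. The element $\gamma$ is a root of the cyclotomic polynomial $\Phi_{q-1}$. Hence there is a ring homomorphism
$$\operatorname{red}:\mathbb Z[\zeta]\to\mathbb F_q,\qquad \operatorname{red}(\omega(t))=t .$$

The character $\chi=\omega^k$ is trivial on $E$. So $\mathcal T_0$ contains the matrix $(\chi(y-c))_{y,c}$. It also contains multiplication by $\bar\chi$ and multiplication by the indicator of $\mathbb F_q^\times$. Therefore it contains the matrix
$$C_{yc}=\begin{cases}\chi(1-c/y)&\text{if }y,c\ne0,\\0&\text{otherwise.}\end{cases}$$

For $0\le j\le q-2$, let $\psi_j(y)=\omega(y)^{-j}$ for $y\ne0$, and let $\psi_j(0)=0$. Together with $\delta_0$, these functions form an orthogonal basis of $\mathbb C^{\mathbb F_q}$. We have $C\delta_0=0$, and the substitution $c=ty$ gives
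$$C\psi_j=\tau_j\psi_j,\qquad \tau_j=\sum_{t\ne0}\chi(1-t)\,\omega(t)^{-j}.$$
In particular, $C$ is normal.

The $\tau_j$ are Jacobi sums; their appearance in this Terwilliger algebra is known from [IIY]. We need only their classical reduction:
$$\operatorname{red}(\tau_j)=\sum_{t\ne0}(1-t)^k\,t^{-j}=(-1)^{j+1}\binom kj .$$
This follows from the binomial theorem, since for $|m|<q-1$ the sum $\sum_{t\ne0}t^m$ equals $-1$ if $m=0$ and $0$ otherwise.

Because $k$ divides $q-1$, we have $\operatorname{red}(\tau_1)=k\ne0$ in $\mathbb F_q$. On the other hand, $\operatorname{red}(\tau_j)=0$ for $j>k$. Hence the complex eigenspace $W=\ker(C-\tau_1)$ satisfies
$$\psi_1\in W\subseteq\operatorname{span}(\psi_0,\dots,\psi_k).$$
Its orthogonal projection is a polynomial in $C$, so it lies in $\mathcal T_0$.

The function $\psi_1$ is injective on $\mathbb F_q$. This gives condition (i).

A nonzero $f\in W$ is given on $\mathbb F_q^\times$ by a nonzero complex polynomial of degree at most $k$ in $\psi_1(y)$. So it has at most $k$ zeros there, and
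$$|\operatorname{supp}f|\ge q-1-k\ge k.$$
By (4), this gives condition (ii). The action is therefore rigid, and $Q^G=P^{\bar G}$ by (1).

Finally, McConnel's theorem [Mc] states that the 2-closure of $\mathbb F_q\rtimes E$, for proper $E$, is the group described in part 1.

### Part 2

Let $q\equiv1\pmod4$, and let $E$ be the group of nonzero squares. The Paley graph has three distinct eigenvalues, so its adjacency matrix generates the three-dimensional algebra $\mathcal B$. Apply the rigidity just proved.

### Part 3

Complete and empty graphs have quantum symmetry by [W]. For the converse we use the spectral reduction of [BBC].

A vertex-transitive graph of order $p$ has an automorphism of order $p$. It is therefore a Cayley graph of $\mathbb F_p$, with some connection set $Z$. If it is neither complete nor empty, then $E=\{e\in\mathbb F_p^\times:eZ=Z\}$ is a proper subgroup.

The adjacency matrix lies in the algebra $\mathcal B$ of $\mathbb F_p\rtimes E$, which has dimension $1+[\mathbb F_p^\times:E]$. Its eigenvalues are
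$$\sum_{z\in Z}\exp(2\pi i\,tz/p),\qquad t\in\mathbb F_p.$$
Only $t=0$ gives the value $|Z|$. The primitive $p$-th roots of unity are linearly independent over $\mathbb Q$, so nonzero $t,t'$ give the same value exactly when $tZ=t'Z$. Thus there are $\dim\mathcal B$ distinct eigenvalues, and the adjacency matrix generates $\mathcal B$. Apply part 1.

### Part 4

If $G$ is 2-transitive, the action is not rigid. Otherwise, Burnside's theorem on transitive groups of prime degree identifies $G$ with $\mathbb F_p\rtimes E$ for a proper subgroup $E$. The field $\mathbb F_p$ has no nontrivial automorphisms, so part 1 gives $Q^G=P^G$. ∎

## 5. Proof of Theorem C

The number $\beta$ is known as the indistinguishing number. Similar counting arguments are used for classical purposes in [PV].

**Rigidity.** We show that every $N(a,b)$ is zero. Suppose $0\ne f\in N(a,b)$. The algebra $\mathcal T_a$ contains the diagonal projections onto the $G_a$-orbits, so we may assume that $Z=\operatorname{supp}f$ has at most $s$ elements.

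Fix $z_0\in Z$. Since $s\beta<d$, there is a point
$$y\notin\operatorname{Bis}(a,b)\cup\bigcup_{z\in Z\setminus\{z_0\}}\operatorname{Bis}(z_0,z).$$
Let $A$ be the indicator matrix of the orbit of $(y,z_0)$. Then $(Af)(y)=f(z_0)\ne0$, contradicting $f\in N(a,b)$. Theorem 3.1 now gives rigidity.

**The 2-closure.** The group $\bar G$ has the same stabilizer orbits and the same bisectors as $G$. Choose a $\bar G_a$-orbit $Z$ of size $s$ and a point $z_0\in Z$. Put $K=\bar G_a\cap\bar G_{z_0}$.

Suppose $y$ lies in none of the sets $\operatorname{Bis}(z_0,z)$ with $z\in Z\setminus\{z_0\}$. Then $\bar G_a\cap\bar G_y\le K$, and equality holds by the maximality of $s$. Hence $K$ fixes at least $d-(s-1)\beta>\beta$ points.

If $g\in\bar G$ moves a point $w$, then all its fixed points lie in $\operatorname{Bis}(w,gw)$, so it has at most $\beta$ of them. Therefore $K=1$ and $|\bar G_a|=s\le|G_a|$. Thus $\bar G=G$, and (1) gives $Q^G=P^G$.

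**The conjugacy condition.** An element $g$ fixes exactly $d\,|g^G\cap H|/|g^G|$ points. Under the stated condition, this is less than $d/|H|^2$ for $g\ne1$. The set $\operatorname{Bis}(a,b)$ is the union of the fixed-point sets of the $|H|$ elements sending $a$ to $b$. So $\beta<d/|H|\le d/s$. ∎

## 6. Proof of Theorem A(1)

Let $V\subset\mathbb C^n$ be the space of vectors with coordinate sum zero. Put $h_i=e_i-\frac1n(1,\dots,1)$, so that $\langle h_i,h_j\rangle=\delta_{ij}-1/n$. Write $[\nu]$ for the irreducible $S_n$-module indexed by a partition $\nu$.

For $n\ge4$ the vectors $h_i\otimes h_i$ are linearly independent, since their Gram matrix has entries $(1-2/n)\delta_{ij}+n^{-2}$. Their span is $D=\mathbb C\theta\oplus D_0$, where
$$\theta=\sum_i h_i\otimes h_i,\qquad D_0=\Big\{\sum_i w_i\,h_i\otimes h_i: w\in V\Big\}.$$
Let $\Lambda$ be the space of antisymmetric tensors, and let $\Sigma$ be the orthogonal complement of $D$ in the symmetric tensors. The standard decomposition of $V\otimes V$ is
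$$V\otimes V=\mathbb C\theta\oplus D_0\oplus\Sigma\oplus\Lambda\cong[n]\oplus[n-1,1]\oplus[n-2,2]\oplus[n-2,1,1]. \tag{5}$$

For a $k$-subset $y$ of $\{1,\dots,n\}$, put $\iota(v)(y)=\sum_{j\in y}v_j$. Define $\mu(v\otimes w)=\iota(v)\iota(w)$, a function on $k$-subsets. The use of such quadratic relations to restrict quantum symmetry appears in [G].

**Lemma 6.1.** Let $2\le k\le n-2$. Then $\ker\mu=\Lambda$ if $n\ne2k$, and $\ker\mu=\Lambda\oplus D_0$ if $n=2k$.

*Proof.* The map $\mu$ is equivariant, so its kernel is the sum of those summands in (5) on which it vanishes. It vanishes on $\Lambda$, and $\mu(\theta)$ is a positive constant.

The symmetrization of $(e_1-e_2)\otimes(e_3-e_4)$ lies in $\Sigma$. Its image is nonzero on a $k$-set containing $1,3$ and avoiding $2,4$.

Finally, $\iota(h_i)(y)=\mathbf 1_{i\in y}-k/n$. So for $w\in V$,
$$\mu\Big(\sum_i w_i\,h_i\otimes h_i\Big)=(1-2k/n)\,\iota(w).\qquad∎$$

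Now let $X$ be the set of ordered set partitions $y=(y_1,\dots,y_r)$ with $|y_i|=\lambda_i$, and let $G=S_n$.

**The exceptions.** Let $n\ge4$. For $\lambda=(1,n-1)$ the action is 2-transitive, hence not rigid. For $\lambda=(n/2,n/2)$, complementation belongs to $\bar G$. It does not belong to $G$, since it centralizes $S_n$, whose centre is trivial. By (1), generation fails in both cases.

**The other cases.** The cases $\lambda=(1,1)$ and $(1,2)$ follow from Theorem C. Put $k=\lambda_1$. In all remaining cases, either $2\le k<n/2$, or $k=1$ and $r\ge3$.

Define $\iota_l:V\to\mathbb C^X$ by $\iota_l(v)(y)=\sum_{j\in y_l}v_j$. Each $\iota_l$ is nonzero and equivariant, so it is a multiple of an isometry.

We apply Corollary 3.2 to $W=\iota_1V$, whose projection lies in $\mathcal B$. Since $\iota_l\iota_1^*\in\mathcal B$, the space $\mathcal T_aW$ contains every $\iota_lV$. These spaces together separate points, which gives (i).

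For (ii), let $b\ne a$. Choose $i$ with $a_i\ne b_i$, and put $w=\mathbf 1_{a_i}-\mathbf 1_{b_i}\in V\setminus\{0\}$. For $y\in\operatorname{Bis}(a,b)$ we have $|a_i\cap y_l|=|b_i\cap y_l|$ for all $l$. So every $\iota_l(w)$ vanishes on the bisector. Suppose that $v\ne0$ and $\iota_1(v)$ is supported in the bisector.

- Let $2\le k<n/2$. Then $\iota_1(v)\iota_1(w)=0$, so $v\otimes w\in\Lambda$ by Lemma 6.1. But an antisymmetric matrix cannot have rank one.
- Let $k=1$ and $r\ge3$. Choose $j$ with $v_j\ne0$. Every $y$ with $y_1=\{j\}$ lies in the bisector. Thus $w_j=0$, and $w$ sums to zero on every $\lambda_2$-subset of the other $n-1$ points. Since $1\le\lambda_2\le n-2$, the vector $w$ is constant on those points. Hence $w=0$.

Both cases are contradictory, so the action is rigid.

It remains to show $\bar G=G$. An element $g\in\bar G$ preserves all the numbers $|y_i\cap z_l|$. It therefore induces, on first components, an automorphism of $J(n,k)$. For $k<n/2$, the automorphism group of $J(n,k)$ is $S_n$ [BCN, Theorem 9.1.2].

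After composing with an element of $S_n$, we may assume $(gy)_1=y_1$ for all $y$. Then $\iota_1(\mathbf 1_{(gz)_l}-\mathbf 1_{z_l})=0$ for all $z$ and $l$. Since $\iota_1$ is injective, $g=1$. Now (1) proves Theorem A(1). ∎

## 7. The middle layer: proof of Theorem A(2) and A(3)

Let $n=2k\ge6$, and let $X$ be the set of $k$-subsets. We prove that the action is rigid.

The projection onto $\iota V$ lies in $\mathcal B$. So $u$ restricts to a unitary representation $\hat u$ on $\iota V\cong V$. Below, *intertwiner* refers to tensor powers of $\hat u$. A subspace is called *stable* if its orthogonal projection is an intertwiner. We write $p_U$ for the projection onto a subspace $U$.

Intertwiners are $S_n$-equivariant. They are closed under linear combinations, composition, tensor products and adjoints, so their kernels, images and eigenspaces are stable. The vector $\theta$ is fixed, being proportional to the projection of $\sum_x\delta_x\otimes\delta_x$. Hence partial traces of intertwiners are intertwiners.

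Pointwise multiplication intertwines $u\otimes u$ with $u$. By Lemma 6.1, $\Lambda\oplus D_0$ is stable. By (5), so is $\Sigma$.

**It suffices to show that $\Lambda$ is stable.** In that case the flip $1-2p_\Lambda$ is an intertwiner, so the entries of $\hat u$ commute. For $f\in\iota V$, the element $\pi_y(f)$ of §3 is a linear combination of these entries. Since $\iota V$ separates points, the entries of $\hat u$ generate $\mathcal A$, which is then commutative.

We separate $\Lambda$ from $D_0$ by using a stable subspace of $V^{\otimes3}$.

### Step 1: explicit eigenvectors

Regard $M\in\Sigma$ or $M\in\Lambda$ as an $n\times n$ matrix. It has zero diagonal and zero row and column sums. Also $M^{\mathsf T}=\epsilon M$, with $\epsilon=1$ on $\Sigma$ and $\epsilon=-1$ on $\Lambda$. Put
$$M_1=\sum_{i,j} M_{ij}\,h_j\otimes h_i\otimes h_i,\quad M_2=\sum_{i,j} M_{ij}\,h_i\otimes h_j\otimes h_i,\quad M_3=\sum_{i,j} M_{ij}\,h_i\otimes h_i\otimes h_j .$$
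Permuting tensor factors permutes these three vectors. Moreover $M_3\in D_0\otimes V$.

Using $\langle h_i,h_j\rangle=\delta_{ij}-1/n$, we find
$$\langle M_3,h_a\otimes h_a\otimes h_b\rangle=\sum_iM_{ib}\big(\delta_{ia}-\tfrac1n\big)^2=\big(1-\tfrac2n\big)M_{ab},$$
$$\langle M_1,h_a\otimes h_a\otimes h_b\rangle=\sum_iM_{ia}\big(\delta_{ia}-\tfrac1n\big)\big(\delta_{ib}-\tfrac1n\big)=-\tfrac{\epsilon}{n}M_{ab}.$$
Set $t=-\epsilon/(n-2)$, so that $0<|t|\le1/4$. These formulas show that $M_3\ne0$ when $M\ne0$, and that
$$(p_D\otimes1)M_1=(p_D\otimes1)M_2=tM_3,\qquad \langle M_i,M_j\rangle=t\|M_3\|^2\quad(i\ne j). \tag{6}$$

Define
$$\xi(M)=M_2+M_3-2tM_1,\qquad \eta(M)=M_1+M_2-2tM_3 .$$
By (6),
$$(p_D\otimes1)\,\xi(M)=(1-t)(1+2t)\,M_3. \tag{7}$$
In particular, $\xi(M)\ne0$ for $M\ne0$.

Let $\Pi_{12}=p_\Sigma\otimes1$ and $\Pi_{23}=1\otimes p_\Sigma$. The projection $p_\Sigma$ is the symmetrizer minus $p_D$. So (6) and its mirror image give
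$$\Pi_{12}M_1=\Pi_{12}M_2=\tfrac12\eta,\quad\Pi_{12}M_3=0,\qquad \Pi_{23}M_2=\Pi_{23}M_3=\tfrac12\xi,\quad\Pi_{23}M_1=0 .$$
Thus $\xi(M)\in V\otimes\Sigma$, and the intertwiner $T=\Pi_{23}\Pi_{12}\Pi_{23}$ satisfies
$$T\,\xi(M)=\big(\tfrac12-t\big)^2\,\xi(M). \tag{8}$$

### Step 2: the space $L=\xi(\Lambda)$ is stable

For $n\ge6$, the branching rule gives the multiplicity-free decomposition
$$V\otimes\Sigma\cong[n-1,1]\oplus[n-2,2]\oplus[n-2,1,1]\oplus[n-3,3]\oplus[n-3,2,1].$$

The first summand $V_0$ is the image of the nonzero intertwiner $w\mapsto\Pi_{23}(\theta\otimes w)$, so it is stable.

The second and third summands are $\xi(\Sigma)$ and $L$. By (8), the eigenvalues of $T$ on them are $\big(\frac12+\frac1{n-2}\big)^2$ and $\big(\frac12-\frac1{n-2}\big)^2$. These are distinct, and neither belongs to $\{0,\frac14,1\}$.

The last two types do not occur in $D\otimes V\cong V\oplus(V\otimes V)$, by (5). So on their isotypic components in $V^{\otimes3}$, the operators $\Pi_{12}$ and $\Pi_{23}$ are the ordinary symmetrizers. There $T$ acts as the element
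$$\tfrac18\,\big(1+(23)\big)\big(1+(12)\big)\big(1+(23)\big)\in\mathbb C[S_3].$$
In the three irreducible representations of $S_3$, this element has eigenvalues in $\{0,\frac14,1\}$.

Hence $L$ is a full eigenspace of $T$ on the stable space $(V\otimes\Sigma)\ominus V_0$. So $L$ is stable.

### Step 3: a partial trace

Let $\rho$ be the partial trace of $p_L$ over the third factor. It is an intertwiner on $V\otimes V$. By (5), it acts by scalars $\alpha_\Lambda$ on $\Lambda$ and $\alpha_{D_0}$ on $D_0$.

Fix $0\ne M\in\Lambda$ and put $\xi=\xi(M)$. Now $t=1/(n-2)$. For $U=\Lambda$ or $U=D_0$, Schur's lemma on $L$ gives
$$\alpha_U\dim U=\operatorname{Tr}\big(p_L(p_U\otimes1)\big)=\dim L\cdot\frac{\|(p_U\otimes1)\xi\|^2}{\|\xi\|^2}.$$

We have $(p_\Lambda\otimes1)\xi=\frac12(1+2t)(M_2-M_1)$. Using (6), (7) and $M_3\in D_0\otimes V$, we get
$$\|(p_\Lambda\otimes1)\xi\|^2=\tfrac12(1-t)(1+2t)^2\|M_3\|^2,$$
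$$\|(p_{D_0}\otimes1)\xi\|^2=(1-t)^2(1+2t)^2\|M_3\|^2.$$
Since $\dim\Lambda/\dim D_0=(n-2)/2$, it follows that
$$\frac{\alpha_{D_0}}{\alpha_\Lambda}=(n-2)(1-t)=n-3\ne1 .$$
So $\Lambda$ is an eigenspace of $\rho$ on the stable space $\Lambda\oplus D_0$. It is therefore stable, and the action is rigid.

### Conclusion

The orbits of $S_n$ on pairs of $k$-subsets are the distance relations of $J(n,k)$. So for $n=2k$ the 2-closure is $\operatorname{Aut}J(2k,k)=S_{2k}\times\mathbb Z_2$ [BCN, Theorem 9.1.2]. With (1), this proves Theorem A(2).

For A(3), we may assume $k\le n/2$, since $J(n,k)\cong J(n,n-k)$. Sections 6 and 7 give rigidity of the action on $k$-subsets in all the stated cases, and here $\dim\mathcal B=k+1$.

The graph $J(n,k)$ has diameter $k$, so its adjacency matrix generates $\mathcal B$. For $n>2k$, the graph $K(n,k)$ has the $k+1$ distinct eigenvalues $(-1)^j\binom{n-k-j}{k-j}$, $0\le j\le k$, so its adjacency matrix also generates $\mathcal B$. Hence neither graph has quantum symmetry. ∎
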